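\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LRS}[1]{{\boldsymbol{#1}}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\coRP}{\mathsf{coRP}}
\newcommand{\EqSLP}{\mathsf{EqSLP}}
\DeclareMathOperator{\lcm}{lcm}

\title{On the Parameterised Complexity of the Bounded Skolem Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

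\begin{document}
\maketitle

\begin{abstract}
The Bounded Skolem Problem takes an integer linear recurrence sequence (LRS) $\langle u_n\rangle_{n=0}^\infty$ and a bound $N$, written in binary, and asks whether $u_n=0$ for some $n\le N$. Bacik, Ouaknine and Worrell placed this problem in $\coRP$ for each fixed order $d$. The running time of their algorithm is a polynomial whose degree grows with $d$.

We show that the problem is fixed-parameter tractable in the order. It can be decided with one-sided error in time $4^d$ times a fixed polynomial in the input length, and $d$ can be replaced here by the number of distinct characteristic roots. In particular, the $\coRP$ bound extends from constant order to logarithmic order. For LRS whose characteristic roots are roots of rational numbers we decide the unrestricted Skolem Problem in time $2^{O(\sqrt{d\log d})}$ times a polynomial. Under the randomised Exponential Time Hypothesis this last bound is optimal up to the constant in the exponent.

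The algorithm works at the prime $2$, even when $2$ divides the constant coefficient of the recurrence and Skolem's $p$-adic interpolation is unavailable. We show that an approximate interpolation is enough to locate all zeros in a bounded range.
\end{abstract}

\section{Introduction}

A sequence of integers $\LRS u=\langle u_n\rangle_{n=0}^\infty$ is a \emph{linear recurrence sequence} (LRS) if there are integers $a_0,\dots,a_{d-1}$, with $a_0\ne0$, such that
\begin{equation}\label{eq:rec}
u_{n+d}=a_{d-1}u_{n+d-1}+\dots+a_0u_n\qquad(n\in\N).
\end{equation}
We call $d$ the \emph{order} of the recurrence and $g(X)=X^d-a_{d-1}X^{d-1}-\dots-a_0$ its \emph{characteristic polynomial}. The roots of $g$ are the \emph{characteristic roots}. An LRS is presented by the coefficients $a_i$ and the values $u_0,\dots,u_{d-1}$, all in binary. We write $\|\LRS u\|$ for the length of this presentation and $\|N\|$ for the bit length of an integer $N$.

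\begin{problem}[The Skolem Problem]
Decide whether a given LRS has a term equal to zero.
\end{problem}

By the theorem of Skolem, Mahler and Lech~\cite{Skolem,Mahler,Lech}, the zeros of an LRS form finitely many arithmetic progressions together with a finite set. No method is known for computing the finite set. The Skolem Problem is decidable up to order~4~\cite{MST,Ver} and is $\mathsf{NP}$-hard when the order is unrestricted~\cite{BP,ABV}. Its decidability in general has been derived from a strengthening of Cram\'er's conjecture~\cite{LOW}. See~\cite{Survey} for a recent survey.

The decision procedures at low orders compute a bound on the zeros and then search below it. The bound is exponential in $\|\LRS u\|$, so the search is a computational problem in its own right.

\begin{problem}[The Bounded Skolem Problem]
Given an LRS $\LRS u$ and a positive integer $N$ in binary, decide whether $\LRS u$ has a zero in $\{0,\dots,N\}$.
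\end{problem}

For a single $n$, the equation $u_n=0$ is an instance of $\EqSLP$, the problem of deciding whether a division-free arithmetic circuit evaluates to zero. That problem is in $\coRP$~\cite{Sch}, so guessing $n$ gives an $\mathsf{NP}^{\mathsf{RP}}$ bound, as in Chonev, Ouaknine and Worrell~\cite{COW}. Bacik, Ouaknine and Worrell~\cite{BOW} removed the guess at each fixed order. They proved that, for every $d$, the Bounded Skolem Problem at order $d$ reduces disjunctively to $\EqSLP$ and so belongs to $\coRP$. Their theorem has since been applied to the Subspace Orbit Problem~\cite{BV}, and to our knowledge it has not been improved.

The algorithm of~\cite{BOW} selects a small prime $p\nmid a_0$ and treats separately each residue class modulo the period of the recurrence modulo $p$. The prime may have to be as large as $\|\LRS u\|$, and the period as large as $p^d-1$. For instance, let $a_0$ be divisible by all primes up to some $y>d$, and let $g$ be primitive modulo the next prime. This can be arranged with $\|\LRS u\|=O(y+d\log y)$, and the algorithm then examines at least $y^d$ classes. Its running time on such inputs is $\|\LRS u\|^{\Omega(d)}$. A prime modulo which $g$ splits would give a short period, but the unconditional bounds on the least such prime are exponential in $\|\LRS u\|$~\cite{LMO}.

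In this paper we take the order out of the exponent of the input length. We solve the Bounded Skolem Problem, with one-sided error, in time
\[
4^s\cdot\poly(\|\LRS u\|,\|N\|),
\]
where $s\le d$ is the number of distinct characteristic roots and the polynomial is the same for all orders (Theorem~\ref{thm:main}). Thus the problem is in $\coRP$ for LRS of logarithmic order. It is also fixed-parameter tractable in the largest degree of a characteristic root, with no restriction on the order (Corollary~\ref{cor:degree}). When some power of each characteristic root is rational, we solve the unrestricted Skolem Problem in time $2^{O(\sqrt{d\log d})}\poly(\|\LRS u\|)$ (Corollary~\ref{cor:radical}). Theorem~\ref{thm:lower} gives a matching lower bound under the randomised Exponential Time Hypothesis. All the upper bounds are unconditional.

Our approach is to use the prime $2$ for every input. The number of residue classes is then bounded in terms of $s$ alone. The price is that the sequence need no longer extend to a $2$-adic analytic function on each class, which is why the condition $p\nmid a_0$ is imposed in~\cite{BOW,BOPW}. After rescaling by powers of $2$, we write the sequence on each class as an analytic function $F$ plus an error whose valuation grows linearly with the index. A zero of the sequence need not be a zero of $F$. Beyond a short initial segment, however, it is a point at which $F$ is very small. This suffices for the bounded problem, since only $\|N\|$ binary digits of the index have to be found.

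To make this effective we must know that $F$ is not very small everywhere. The function $F$ comes from a factorisation over $\Z_2$ and does not in general take integer values, so its valuation cannot be bounded by the size of its values. We bound it instead by the valuation of a Hankel determinant of the sequence. The algorithm itself uses only integer arithmetic and never computes $F$ or the factorisation.

Several ingredients are taken from earlier work. The digit-by-digit search, its implementation through Mahler coefficients, and the final call to $\EqSLP$ are those of~\cite{BOW}. The bound on the number of branches follows the argument given there, which goes back to van der Poorten and Schlickewei~\cite{vdPS}. Separating the roots of largest $p$-adic absolute value from the others is familiar from the decidability proofs at low orders~\cite{MST,Ver}. Our lower bound refines a reduction of Akshay, Balaji and Vyas~\cite{ABV}.

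\section{Preliminaries}

\subsection{Linear recurrence sequences}

Throughout, $\LRS u$ satisfies~\eqref{eq:rec} and $L=\|\LRS u\|$, so that $d\le L$. The companion matrix $A$ of $g$ gives a representation $u_n=\alpha A^n\beta$ with integer vectors $\alpha,\beta$. Since $\sum_i|a_i|\le2^L$, the entries and complex eigenvalues of $A^m$ have modulus at most $2^{mL}$, and
\begin{equation}\label{eq:growth}
|u_n|\le 2^{(n+1)L}.
\end{equation}

Let $E$ be the shift operator on sequences, $(E\LRS w)_n=w_{n+1}$, and let $\Delta=E-1$. A polynomial $h$ \emph{annihilates} $\LRS w$ if $h(E)\LRS w=0$. The \emph{minimal polynomial} of an LRS is the monic generator of the ideal of $\Q[X]$ that annihilates it. It divides the characteristic polynomial, so it has integer coefficients and a non-zero constant term. Write $H_k(\LRS w)=(w_{i+j})_{0\le i,j<k}$ for the Hankel matrix of size $k$.

\begin{lemma}\label{lem:hankel}
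If a sequence $\LRS w$ over a field is annihilated by a monic polynomial of degree less than $k$, then $\det H_k(\LRS w)=0$. If $\LRS w$ is a non-zero LRS whose minimal polynomial has degree $\delta$, then $\det H_\delta(\LRS w)\ne0$.
\end{lemma}
\begin{proof}
In the first case the polynomial gives a linear relation among the rows. In the second, a relation among the rows would give a non-zero polynomial $q$ of degree less than $\delta$ such that the first $\delta$ terms of $q(E)\LRS w$ vanish. That sequence satisfies a recurrence of order $\delta$, so it would be zero, contrary to minimality.
\end{proof}

Suppose that a non-zero $\LRS w$ is known to satisfy a recurrence of order $d$. By the lemma, $\delta$ is the largest $k\le d$ with $\det H_k(\LRS w)\neq0$, and the minimal polynomial is obtained from $w_0,\dots,w_{2d-1}$ by Cramer's rule. In particular~\eqref{eq:rec} can be replaced in polynomial time by the shortest recurrence for $\LRS u$. Our bounds therefore also hold when $d$ and the characteristic roots refer to that recurrence.

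\subsection{\texorpdfstring{$2$}{2}-adic numbers}

See~\cite{Robert} for background. Let $v$ be the valuation on an algebraic closure $\overline{\Q}_2$ of $\Q_2$, normalised by $v(2)=1$. We regard the characteristic roots as elements of $\overline{\Q}_2$. An extension of $\Q_2$ with ramification index $e$ and residue degree $f$ has degree $ef$, value group $\frac1e\Z$, and a residue field with $2^f$ elements. The valuations of the roots of a polynomial are read from its Newton polygon. We also use the bound $v(k!)\le k$.

\begin{definition}
An element of $\overline{\Q}_2$ is \emph{principal} if it has the form $2^a\eta$ with $a\in\Z$ and $v(\eta-1)\ge2$. The \emph{dyadic period} of $\LRS u$ is the least integer $M\ge1$ such that $\lambda^M$ is principal for every characteristic root $\lambda$.
\end{definition}

The principal elements form a multiplicative group, which contains the square of every non-zero integer. Hence $M$ divides any exponent that makes all the characteristic roots principal. The next lemma shows that $M$ exists and bounds it independently of the size of the coefficients.

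\begin{lemma}\label{lem:period}
The dyadic period $M$ satisfies the following bounds.
\begin{enumerate}
\item If there are $s$ distinct characteristic roots, then $M<4s\,2^s$.
\item If every characteristic root has degree at most $D$ over $\Q$, then $M\le2^{O(D^2)}$.
\item If every characteristic root has a rational power with positive exponent, then $M$ divides an integer $Q\le2^{O(\sqrt{d\log d})}$ such that $\lambda^Q$ is a positive integer for every characteristic root $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda$ be a characteristic root, and let $e$ and $f$ be the ramification index and residue degree of $\Q_2(\lambda)$. Then $\lambda^e$ is a power of $2$ times a unit of this field, so $\lambda^{e(2^f-1)}=2^a\eta$ with $a\in\Z$ and $v(\eta-1)\ge1/e$. If $v(\xi-1)=x>0$, then $v(\xi^2-1)\ge x+\min(x,1)$. For $2^\tau\ge e$ it follows that $v(\eta^{2^\tau}-1)\ge1$, and one more squaring gives valuation at least $2$. Thus
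\begin{equation}\label{eq:exponent}
\lambda^{2^{\tau+1}e(2^f-1)}\text{ is principal whenever }2^\tau\ge e .
\end{equation}

For Item~1, let $(e_i,f_i)$ be the invariants of the distinct irreducible factors of $g$ over $\Q_2$, so that $\sum_ie_if_i=s$. Take $\tau=\lceil\log_2s\rceil$. As $e(2^f-1)\le2^{ef}$, we obtain
\[
M\le2^{\tau+1}\prod_ie_i(2^{f_i}-1)<4s\,2^s .
\]
For Item~2, all $e_i$ and $f_i$ are at most $D$. By~\eqref{eq:exponent} with $\tau=\lceil\log_2D\rceil$, the period divides $2^{\tau+1}D!\prod_{f\le D}(2^f-1)$.

For Item~3, choose a root $\lambda_i$ of each distinct irreducible factor of $g$ over $\Q$, and let $k_i$ be its degree. Every conjugate of $\lambda_i$ is $\lambda_i$ times a root of unity. Hence $\lambda_i^{k_i}$ is the norm of $\lambda_i$ times a root of unity, which must lie in $\Q(\lambda_i)$. Its order $w_i$ satisfies $\varphi(w_i)\le k_i$, where $\varphi$ is Euler's function, and $\lambda_i^{k_iw_i}\in\Z$. Put $Q=2\lcm_i(k_i)\lcm_i(w_i)$. Then every $\lambda^Q$ is the square of a non-zero integer, and so $M\mid Q$.

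Since $\sum_ik_i\le d$, it remains to show that $\sum_i\varphi(m_i)\le d$ implies $\lcm_i(m_i)\le2^{O(\sqrt{d\log d})}$. Write the least common multiple as a product of powers $q_j$ of distinct primes, and assign each $q_j$ to an $m_i$ that it divides. For $q_j>2$ we have $\varphi(q_j)\ge2$, and a product of numbers that are at least $2$ is at least their sum. So $\sum_{q_j>2}\varphi(q_j)\le d$, which gives $\sum_jq_j\le2d+2$. Now apply Landau's theorem~\cite{Landau}: positive integers with sum at most $n$ have least common multiple at most $\exp((1+o(1))\sqrt{n\log n})$.
\end{proof}

\subsection{\texorpdfstring{$2$}{2}-adic power series}

Let $\T$ be the ring of power series over $\Q_2$ whose coefficients tend to zero. For non-zero $G\in\T$, let $V(G)$ be the least valuation of a coefficient, and let $j(G)$ be the largest index at which it is attained. This is the notation of~\cite{BOW}. The reduction of $2^{-V(G)}G$ modulo $2$ is a polynomial $\overline G\in\mathbb F_2[x]$ of degree $j(G)$. Item~3 below is a standard tool for finding roots of polynomials over local rings; compare~\cite{BLQ}.

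\begin{lemma}\label{lem:series}
Let $G\in\T$ be non-zero.
\begin{enumerate}
\item For $c\in\Z_2$ we have $v(G(c))\ge V(G)$, with equality if $j(G)=0$.
\item For $c\in\Z_2$, the series $G(x+c)$ has the same values of $V$ and $j$ as $G$.
\item The series $G_i(x)=G(i+2x)$, for $i\in\{0,1\}$, are non-zero and satisfy
\[
j(G_0)+j(G_1)\le j(G)\qquad\text{and}\qquad V(G_i)\le V(G)+j(G).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $V(G)=0$. Items~1 and~2 follow on reducing modulo $2$. For Item~3, let $m_i\ge0$ be the multiplicity of $i$ as a root of $\overline G$, and write $G(i+x)=\sum_kg_kx^k$. All $g_k$ lie in $\Z_2$, and $g_{m_i}$ is a unit. In $G_i=\sum_k2^kg_kx^k$, the coefficient of index $m_i$ has valuation $m_i$ and all later coefficients have larger valuation. Hence $V(G_i)\le m_i$ and $j(G_i)\le m_i$. Finally, $m_0+m_1\le\deg\overline G=j(G)$.
\end{proof}

\subsection{Mahler series}

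Write $(x)_k=x(x-1)\cdots(x-k+1)$. The following fact, used in the same way in~\cite{BOW}, lets us recover $j(G)$ from values of $G$.

\begin{lemma}\label{lem:mahler}
The elements of $\T$ are exactly the sums $G=\sum_kb_k(x)_k$ with $b_k\in\Q_2$ tending to zero. In such a sum
\begin{equation}\label{eq:mahler}
b_k=\frac1{k!}\sum_{i=0}^k(-1)^{k-i}\binom kiG(i).
\end{equation}
If $G\ne0$, then $V(G)=\min_kv(b_k)$, and $j(G)$ is the largest $k$ attaining this minimum.
\end{lemma}
\begin{proof}
The polynomial $(x)_k$ is monic of degree $k$ with integer coefficients. These polynomials therefore form a basis of $\Z[x]$, and the change of basis in either direction preserves coefficient sequences that tend to zero. Formula~\eqref{eq:mahler} is the identity $(\Delta^kG)(0)=k!\,b_k$. For the last claim, scale so that $\min_kv(b_k)=0$ and reduce modulo $2$. The result is a non-zero polynomial whose degree is the largest $k$ with $v(b_k)=0$.
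\end{proof}

\subsection{Approximate interpolation of linear recurrence sequences}

The next theorem takes the place of Skolem's interpolation. It allows characteristic roots that are not $2$-adic units.

\begin{theorem}\label{thm:interp}
Let $\LRS y$ be a non-zero integer LRS with minimal polynomial $h$ of degree $\delta\le d$, and let $\gamma\ge1$ be an integer. Suppose that every root $\eta$ of $h$ satisfies either $v(\eta-1)\ge2$ or $v(\eta)\ge\gamma$, and that the first alternative occurs. Put $\nu=v(\det H_\delta(\LRS y))$. Then there is a non-zero $F\in\T$ such that
\begin{enumerate}
\item $v(y_n-F(n))\ge\gamma(n-d)$ for all $n\in\N$;
\item $V(F)\le\nu$;
\item $j(F)\le2d-2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $h=h_1h_0$ with $h_1,h_0$ monic, where $h_1$ has the roots of the first kind and $h_0$ those of the second. Automorphisms of $\overline{\Q}_2$ over $\Q_2$ preserve $v$, so both factors lie in $\Z_2[X]$. Their degrees satisfy $k_1\ge1$ and $k_0<\delta$. Modulo $2$ they are $(X-1)^{k_1}$ and $X^{k_0}$, so their resultant is a unit. Hence $U_0h_0+U_1h_1=1$ for some $U_0,U_1\in\Z_2[X]$. Put
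\[
\LRS f=U_0(E)h_0(E)\LRS y,\qquad \LRS t=U_1(E)h_1(E)\LRS y .
\]
These sequences take values in $\Z_2$ and have sum $\LRS y$. Moreover $h_1$ annihilates $\LRS f$ and $h_0$ annihilates $\LRS t$.

The coefficient of $X^{k_0-i}$ in $h_0$ has valuation at least $i\gamma$. The inequality
\begin{equation}\label{eq:tail}
v(t_n)\ge\gamma(n-d)
\end{equation}
is trivial for $n<k_0$, and follows for larger $n$ by induction using the recurrence $h_0$.

We claim that $v(f_n)\le\nu$ for some $n$. Otherwise $H_\delta(\LRS y)\equiv H_\delta(\LRS t)\pmod{2^{\nu+1}}$. Since $k_0<\delta$, the matrix on the right is singular by Lemma~\ref{lem:hankel}. Then $2^{\nu+1}$ divides $\det H_\delta(\LRS y)$, a contradiction. As $\nu$ is finite by the same lemma, the claim also shows that $\LRS f\ne0$.

It remains to interpolate $\LRS f$. The monic polynomial $q(Y)=4^{-k_1}h_1(1+4Y)$ has roots $(\eta-1)/4$ of non-negative valuation, so $q\in\Z_2[Y]$. Since $q(\Delta/4)\LRS f=0$, the sequence $c_k=4^{-k}(\Delta^k\LRS f)_0$ is annihilated by $q$. Consequently $m=\min_kv(c_k)$ exists and is attained at some index $k^*\le d-1$. Put $b_k=4^kc_k/k!$. Then
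\[
v(b_k)\ge m+k\quad\text{for all }k,\qquad\text{and}\qquad v(b_{k^*})\le m+2d-2 .
\]
By Lemma~\ref{lem:mahler}, the series $F=\sum_kb_k(x)_k$ belongs to $\T$ and satisfies Item~3. For $n\in\N$ we have $F(n)=\sum_{k\le n}\binom nk(\Delta^k\LRS f)_0=f_n$. Item~1 is now~\eqref{eq:tail}, and Item~2 follows from the claim and Item~1 of Lemma~\ref{lem:series}.
\end{proof}

\section{Algorithm and Complexity Analysis}

The order is now part of the input. We abbreviate by $\poly$ any quantity bounded by $(\|\LRS u\|+\|N\|)^{C}$ for an absolute constant $C$. An algorithm has \emph{one-sided error} if it accepts every positive instance and rejects every negative instance with probability at least $2/3$. Our main result is the following.

\begin{theorem}\label{thm:main}
The Bounded Skolem Problem can be decided with one-sided error in time $4^s\cdot\poly$, where $s\le d$ is the number of distinct characteristic roots. More precisely, it reduces disjunctively, in deterministic time $4^s\cdot\poly$, to at most $8ds\,2^s$ instances of $\EqSLP$, each of size $\poly$.
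\end{theorem}

We deduce it from a statement about the dyadic period.

\begin{theorem}\label{thm:list}
There is a deterministic algorithm that, given $\LRS u$ and $N$, runs in time $M^2\cdot\poly$ and outputs the dyadic period $M$ together with
\begin{enumerate}
\item the set $\mathcal P$ of those $\ell\in\{0,\dots,M-1\}$ for which $u_{Mn+\ell}=0$ for all $n$;
\item a set $\mathcal Z\subseteq\{0,\dots,N\}$ of zeros of $\LRS u$;
\item a set $\mathcal C\subseteq\{0,\dots,N\}$ of at most $(2d-2)M$ candidates.
\end{enumerate}
Every zero of $\LRS u$ in $\{0,\dots,N\}$ lies in $\mathcal Z\cup\mathcal C$ or is congruent modulo $M$ to an element of $\mathcal P$.
\end{theorem}

\subsection{Informal outline of the algorithm}

After computing $M$, we treat each subsequence $w_n=u_{Mn+\ell}$ that is not identically zero in four steps.
\begin{enumerate}
\item Compute the minimal polynomial of $\LRS w$. This is done afresh for each $\ell$, because terms of $\LRS u$ may cancel along a progression. The roots of least valuation can therefore differ from one class to another.
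\item Rescale $\LRS w$ by powers of $2$ so that its roots of least valuation become units. The resulting sequence $\LRS y$ has the same zeros, and Theorem~\ref{thm:interp} gives a series $F$ that approximates it.
\item Fix a precision $K$, and a threshold $T$ beyond which $y_n\equiv F(n)\pmod{2^K}$. Check the indices $n<T$ by exact evaluation.
\item For $r=0,1,\dots,\|N\|$, list the residues $z$ modulo $2^r$ with $j(F(z+2^rx))\ge1$. The residues left at the last level are the candidates.
\end{enumerate}
The precision is at most $M\cdot\poly$. The error in Theorem~\ref{thm:interp} gains at least $M/d^2$ binary digits at each step, so the threshold is only $\poly$. Each of the $M$ classes thus costs polynomially many operations on integers of $M\cdot\poly$ bits.

\subsection{Proofs of complexity bounds}

Call an integer \emph{short} if it has at most $M\cdot\poly$ bits. By Lemma~\ref{lem:period}, $\log M=O(L)$. With fast integer arithmetic~\cite{SS}, a multiplication or division of short integers therefore takes time $M\cdot\poly$. The same bound holds for the determinant and characteristic polynomial of a matrix of size at most $d$ with short entries, by the division-free algorithm of Berkowitz~\cite{Berk}.

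\begin{lemma}\label{lem:findM}
The dyadic period can be computed in time $M^2\cdot\poly$.
\end{lemma}
\begin{proof}
For $m=1,2,\dots$ compute the characteristic polynomial $\chi_m$ of $A^m$, and stop when all its roots are principal. For $m\le M$ the coefficients of $\chi_m$ are short. The Newton polygon of $\chi_m$ gives the valuations of its roots, which lie between $0$ and $v(\chi_m(0))\le mL$. For each of these valuations $a$ that is an integer, the principal roots of valuation $a$ correspond to the roots of $\chi_m(2^a(1+4Y))$ of non-negative valuation. This polynomial also has short coefficients, and its Newton polygon counts those roots. All roots of $\chi_m$ are principal exactly when the counts add up to $d$. Each value of $m$ takes time $M\cdot\poly$.
\end{proof}

Put $\gamma=\lceil M/d^2\rceil$ and $R=\|N\|$, so that $N<2^R$. Fix $\ell\in\{0,\dots,M-1\}$ and let $w_n=u_{Mn+\ell}$. By the Cayley--Hamilton theorem $\chi_M$ annihilates $\LRS w$. In particular, $\LRS w$ is zero exactly when its first $d$ terms are. Assume that it is not zero.

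\begin{lemma}\label{lem:normalise}
From $w_0,\dots,w_{2d-1}$ one can compute, in time $M\cdot\poly$, the minimal polynomial and initial values of an integer LRS $\LRS y$ that has the same zeros as $\LRS w$ and satisfies the hypotheses of Theorem~\ref{thm:interp} for this $\gamma$. These data are short. The number $\nu$ of that theorem can be computed in the same time and is at most $M\cdot\poly$.
\end{lemma}
\begin{proof}
The given terms are short by~\eqref{eq:growth}. Compute from them the minimal polynomial $h_{\LRS w}$ of $\LRS w$, as described after Lemma~\ref{lem:hankel}, and let $\delta$ be its degree. Its roots have the form $\lambda^M$, so they are principal. Their least valuation $\kappa$ is an integer with $0\le\kappa\le ML$, and is given by the Newton polygon. Define
\begin{equation}\label{eq:rescale}
y_n=2^{\kappa(\delta-1-n)}w_n,\qquad h(X)=2^{-\kappa\delta}h_{\LRS w}(2^\kappa X).
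\end{equation}
The coefficient of $X^{\delta-i}$ in $h_{\LRS w}$ is divisible by $2^{i\kappa}$, so $h$ is monic with integer coefficients. It is the minimal polynomial of $\LRS y$. As $y_0,\dots,y_{\delta-1}$ are integers, so are all the $y_n$.

The roots of $h$ are numbers $\eta=\lambda^M/2^\kappa$. Those of valuation zero satisfy $v(\eta-1)\ge2$, and there is at least one of them. Any other has valuation $M(v(\lambda)-v(\lambda'))>0$, where $\lambda'$ is a characteristic root with $Mv(\lambda')=\kappa$. Both $v(\lambda)$ and $v(\lambda')$ are rationals with denominator at most $d$, so $v(\eta)\ge M/d^2$. Since $v(\eta)$ is an integer, $v(\eta)\ge\gamma$.

Finally, the coefficients of $h$ and the terms $y_0,\dots,y_{2\delta-2}$ are short. Hence $\det H_\delta(\LRS y)$ is a short non-zero integer, and its valuation is at most its bit length.
\end{proof}

Let $F$ be the series that Theorem~\ref{thm:interp} attaches to $\LRS y$, and set
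\begin{equation}\label{eq:KT}
K=\nu+2d(R+1),\qquad T=d+\lceil K/\gamma\rceil .
\end{equation}
Then $K\le M\cdot\poly$ and $T\le d+1+Kd^2/M\le\poly$. By Item~1 of Theorem~\ref{thm:interp},
\begin{equation}\label{eq:close}
v(y_n-F(n))\ge K\qquad\text{for all }n\ge T .
\end{equation}
For $0\le r\le R$ and $0\le z<2^r$ put $F_{z,r}(x)=F(z+2^rx)$, and let
\[
S_r=\{z\in\{0,\dots,2^r-1\}:j(F_{z,r})\ge1\}.
\]
We have $F_{z+2^ri,\,r+1}(x)=F_{z,r}(i+2x)$ for $i\in\{0,1\}$. Starting from Items~2 and~3 of Theorem~\ref{thm:interp}, induction on $r$ with Item~3 of Lemma~\ref{lem:series} gives
\begin{equation}\label{eq:tree}
\sum_{0\le z<2^r}j(F_{z,r})\le2d-2,\qquad V(F_{z,r})\le\nu+(2d-2)r<K-(2d-2).
\end{equation}
The same item shows that every element of $S_{r+1}$ reduces modulo $2^r$ to an element of $S_r$.

\begin{proposition}\label{prop:search}
The set $S_R$ has at most $2d-2$ elements and contains every $n$ with $T\le n<2^R$ and $y_n=0$. It can be computed in time $M\cdot\poly$.
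\end{proposition}
\begin{proof}
By~\eqref{eq:tree}, each $S_r$ has at most $2d-2$ elements. Suppose that $T\le n<2^R$ and $y_n=0$. By~\eqref{eq:close} and~\eqref{eq:tree},
\[
v(F_{n,R}(0))=v(F(n))\ge K>V(F_{n,R}).
\]
Item~1 of Lemma~\ref{lem:series} then forces $j(F_{n,R})\ge1$, so $n\in S_R$.

We compute $S_0,\dots,S_R$ in turn, testing $z$ and $z+2^r$ for membership of $S_{r+1}$ for each $z\in S_r$. This requires $O(dR)$ values $j(F_{z,r})$. It suffices to find each of them in time $M\cdot\poly$.

Put $G(x)=F_{z,r}(x+T)$, which has the same $V$ and $j$ as $F_{z,r}$ by Item~2 of Lemma~\ref{lem:series}. The purpose of the shift is to move all the evaluation points beyond the threshold. For $0\le i\le2d-2$, compute
\[
\tilde y_i=y_{z+2^r(T+i)}\bmod2^K
\]
by repeated squaring of the companion matrix of $h$ modulo $2^K$. The indices have $\poly$ bits, so this takes $\poly$ operations on short integers. By~\eqref{eq:close} we have $v(\tilde y_i-G(i))\ge K$.

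Let $b_k$ be the coefficients of $G$ in Lemma~\ref{lem:mahler}. For $k\le2d-2$, let $\tilde b_k\in\Q$ be given by~\eqref{eq:mahler} with $\tilde y_i$ in place of $G(i)$. Using~\eqref{eq:tree},
\[
v(\tilde b_k-b_k)\ge K-v(k!)\ge K-(2d-2)>V(G).
\]
So $v(\tilde b_k)=V(G)$ if $v(b_k)=V(G)$, and $v(\tilde b_k)>V(G)$ otherwise. Since $j(G)\le2d-2$, Lemma~\ref{lem:mahler} shows that $j(G)$ is the largest $k\le2d-2$ minimising $v(\tilde b_k)$.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Compute $M$ by Lemma~\ref{lem:findM}. The only terms of $\LRS u$ that we need exactly are the $u_{Mn+\ell}$ with $n<\max(2d,T)$, where $T\le\poly$ is the threshold for the class $\ell$. They lie in an initial segment of $M\cdot\poly$ terms, all short by~\eqref{eq:growth}. We generate this segment once, extending it as needed by the recurrence~\eqref{eq:rec}, in total time $M^2\cdot\poly$.

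For each $\ell<M$, put $\ell$ in $\mathcal P$ if $u_{Mn+\ell}=0$ for all $n<d$. Otherwise apply Lemma~\ref{lem:normalise} and Proposition~\ref{prop:search}. Add to $\mathcal Z$ every zero $Mn+\ell\le N$ with $n<T$, and add to $\mathcal C$ every $Mz+\ell\le N$ with $z\in S_R$ and $z\ge T$. Each class takes time $M\cdot\poly$ and contributes at most $2d-2$ candidates.

Let $Mn+\ell\le N$ be a zero with $\ell\notin\mathcal P$. If $n<T$, it is placed in $\mathcal Z$. Otherwise $T\le n\le N<2^R$ and $y_n=0$, so it is placed in $\mathcal C$ by Proposition~\ref{prop:search}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Theorem~\ref{thm:list}. Accept if $\mathcal Z$ is non-empty or $\mathcal P$ contains some $\ell\le N$. Otherwise the instance is positive exactly when $u_n=0$ for some $n\in\mathcal C$. For each such $n$, repeated squaring gives a circuit of size $\poly$ for $u_n=\alpha A^n\beta$.

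We test each circuit with the $\coRP$ algorithm for $\EqSLP$~\cite{Sch}, which always recognises the value zero. After $O(\log(dM))$ repetitions, a non-zero value is mistaken for zero with probability at most $1/(6dM)$. The total error probability is then at most $1/3$, and the total time is $M^2\cdot\poly$. Item~1 of Lemma~\ref{lem:period} gives $M^2<16s^2\,4^s$ and $|\mathcal C|\le8ds\,2^s$.
\end{proof}

The same tests tell us which candidates are zeros. So the whole zero set in $\{0,\dots,N\}$ can be computed with bounded error in the same time, represented as a finite set together with residue classes modulo $M$.

\begin{corollary}\label{cor:log}
For every constant $c$, the Bounded Skolem Problem is in $\coRP$ on instances with at most $c\log(\|\LRS u\|+\|N\|)$ distinct characteristic roots. In particular this holds for LRS of logarithmic order.
\end{corollary}
\begin{proof}
On these instances $4^s$ is polynomial in the input length.
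\end{proof}

\begin{corollary}\label{cor:degree}
If every characteristic root has degree at most $D$ over $\Q$, then the Bounded Skolem Problem can be decided with one-sided error in time $2^{O(D^2)}\cdot\poly$, whatever the order.
\end{corollary}
\begin{proof}
Use Item~2 of Lemma~\ref{lem:period} in the proof of Theorem~\ref{thm:main}.
\end{proof}

For constant $D$, the algorithm of~\cite{BOW} also runs in polynomial time, but with an exponent that grows with $D$.

We turn to the unrestricted problem for LRS whose characteristic roots are roots of rational numbers. Akshay, Balaji, Murhekar, Varma and Vyas~\cite{ABMVV} gave an exponential bound on the zeros for this class. We include a short derivation of the bound that we need.

\begin{corollary}\label{cor:radical}
For LRS whose characteristic roots are roots of rational numbers, the Skolem Problem can be decided with one-sided error in time $2^{O(\sqrt{d\log d})}\cdot\|\LRS u\|^{O(1)}$.
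\end{corollary}
\begin{proof}
Let $Q$ be as in Item~3 of Lemma~\ref{lem:period}. Consider a subsequence $w_n=u_{Qn+\ell}$, with $\ell<Q$, that is not identically zero. A non-zero integer multiple of it has the form
\[
P_1(n)\mu_1^n+\dots+P_k(n)\mu_k^n ,
\]
where $\mu_1>\dots>\mu_k\ge1$ are integers and the $P_i\in\Z[X]$ are non-zero, with $\sum_i(\deg P_i+1)\le d$. The coefficients of the $P_i$ are determined by a non-singular linear system of size at most $d$ whose entries have $QL^{O(1)}$ bits. By Cramer's rule, we may assume that these coefficients, $\mu_1$ and $d$ are all bounded in modulus by some $B\le2^{QL^{O(1)}}$.

Let $n>B^2(d+2)^2$. A non-zero integer root of $P_1$ divides one of its non-zero coefficients, so $|P_1(n)|\ge1$. The remaining summands have total modulus at most
\[
dBn^d(\mu_1-1)^n\le n^{d+2}e^{-n/B}\mu_1^n<\mu_1^n ,
\]
where the last step uses $\ln n\le\sqrt n$. Hence $w_n\ne0$.

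It follows that if $\LRS u$ has a zero, then it has one below a bound $N$ with $\|N\|\le2^{O(\sqrt{d\log d})}L^{O(1)}$, which we can write down from $d$ and $L$. Solve the Bounded Skolem Problem for this $N$. Since $M\le Q$, the time $M^2\cdot\poly$ is within the stated bound.
\end{proof}

\subsection{A lower bound}

The \emph{randomised Exponential Time Hypothesis} (rETH) asserts that, for some $\varepsilon>0$, no bounded-error algorithm decides 3-SAT on $n$ variables in time $2^{\varepsilon n}$. We use a standard consequence, obtained from the Sparsification Lemma~\cite{IPZ} and the textbook reduction from 3-SAT to Subset Sum. Under rETH there is $\varepsilon'>0$ such that no bounded-error algorithm decides Subset Sum, for $m$ integers of $O(m)$ bits, in time $2^{\varepsilon'm}m^{O(1)}$.

The reduction in~\cite{ABV} uses one prime for each integer of a Subset Sum instance. We obtain the sharp exponent by letting a prime $p$ encode about $\log_2p$ of them.

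\begin{theorem}\label{thm:lower}
Assume rETH. There is $c>0$ such that no bounded-error algorithm decides the Skolem Problem or the Bounded Skolem Problem in time $2^{c\sqrt{d\log d}}\cdot\poly$ or in time $M^c\cdot\poly$. This holds even when all characteristic roots are roots of unity.
\end{theorem}
\begin{proof}
Let $x_1,\dots,x_m$ and the target $b$ form an instance of Subset Sum. Take the shortest initial segment $p_1<\dots<p_k$ of the primes with $\sum_i\lfloor\log_2p_i\rfloor\ge m$. By Chebyshev's estimates, $p_k=O(m)$ and $k=O(m/\log m)$, and $N=p_1\cdots p_k$ is at most $2^{O(m)}$.

Partition $\{1,\dots,m\}$ into blocks $I_1,\dots,I_k$ with $2^{|I_i|}\le p_i$. Let $J_i(n)\subseteq I_i$ be the subset encoded by the last $|I_i|$ binary digits of $n\bmod p_i$, and put
\[
u_n=-b+\sum_{i=1}^k\ \sum_{j\in J_i(n)}x_j .
\]
By the Chinese Remainder Theorem, every subset of $\{1,\dots,m\}$ equals $\bigcup_iJ_i(n)$ for some $n<N$. So the instance has a solution exactly when $\LRS u$ has a zero, and in that case $\LRS u$ has a zero below $N$.

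The sequence is annihilated by $(X-1)\prod_i(1+X+\dots+X^{p_i-1})$. This recurrence and its initial values can be computed in polynomial time. Its order is $d\le kp_k=O(m^2/\log m)$, so $\sqrt{d\log d}=O(m)$. Its roots are $N$th roots of unity, so $M\le N\le2^{O(m)}$. For small enough $c$, either running time would decide Subset Sum in time $2^{\varepsilon'm}m^{O(1)}$.
\end{proof}

Thus, under rETH, the exponent in Corollary~\ref{cor:radical} is optimal up to a constant factor, and a positive power of $M$ is needed in Theorem~\ref{thm:list}.

\subsection{Pseudocode}

Algorithm~\ref{alg} collects the steps of Theorem~\ref{thm:list}. The value $j(F_{z,r})$ is found from $2d-1$ terms of $\LRS y$ modulo $2^K$, as in the proof of Proposition~\ref{prop:search}.

\begin{algorithm}[ht]
\caption{Progressions of zeros, early zeros and candidates}\label{alg}
\begin{algorithmic}[1]
\Require an LRS $\LRS u$ with a recurrence of order $d$, and a bound $N$
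\State $M\gets$ the dyadic period of $\LRS u$;\quad $\gamma\gets\lceil M/d^2\rceil$;\quad $R\gets\|N\|$
\State $\mathcal P,\mathcal Z,\mathcal C\gets\emptyset$
\For{$\ell=0,\dots,M-1$}
  \If{$u_{Mn+\ell}=0$ for all $n<d$}
    \State add $\ell$ to $\mathcal P$
  \Else
    \State compute the minimal polynomial of $\langle u_{Mn+\ell}\rangle_n$ and its degree $\delta$
    \State form $\LRS y$ and $h$ by~\eqref{eq:rescale}
    \State $K\gets v(\det H_\delta(\LRS y))+2d(R+1)$;\quad $T\gets d+\lceil K/\gamma\rceil$
    \State add to $\mathcal Z$ each $Mn+\ell\le N$ with $n<T$ and $u_{Mn+\ell}=0$
    \State $S\gets\{0\}$
    \For{$r=1,\dots,R$}
      \State $S\gets\{z\in S\cup(S+2^{r-1}):j(F_{z,r})\ge1\}$
    \EndFor
    \State add to $\mathcal C$ each $Mz+\ell\le N$ with $z\in S$ and $z\ge T$
  \EndIf
\EndFor
\State \Return $M,\mathcal P,\mathcal Z,\mathcal C$
\end{algorithmic}
\end{algorithm}

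\subsection{An example}

Let $N=255$ and
\[
u_{n+3}=10u_{n+2}-29u_{n+1}+20u_n,\qquad u_0=-9,\quad u_1=-8,\quad u_2=0,
\]
so that $u_n=5^n-4^n-9$. The constant coefficient is even, and the roots $1$, $4$ and $5$ are all principal. Hence $M=1$, $\gamma=1$ and $\LRS y=\LRS u$. From $u_3=52$ and $u_4=360$ we find $\det H_3(\LRS u)=1296$, so $\nu=4$. With $R=8$, this gives $K=58$ and $T=61$.

Here $F(x)=5^x-9$, and the error term is $-4^n$. By Lemma~\ref{lem:mahler}, $j(F_{z,r})\ge1$ exactly when $5^z\equiv9\pmod{2^{r+2}}$. One residue survives at each level:
\[
\begin{array}{c|ccccccccc}
r&0&1&2&3&4&5&6&7&8\\\hline
z&0&0&2&6&6&6&6&70&70
\end{array}
\]
The only candidate is $70$, and it is not a zero, since $u_{70}\equiv3\pmod7$. The actual zero $n=2$ leaves the search at level $3$, because $F(2)=16$ is cancelled by the error term. It is found by the exact evaluation below $T$, which shows why that step is needed.

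\section{Conclusion}

The Bounded Skolem Problem can be solved in randomised time $4^d\cdot\poly$, and so lies in $\coRP$ up to logarithmic order. When the characteristic roots are roots of rational numbers, the optimal dependence on the order is $2^{\Theta(\sqrt{d\log d})}$ under rETH.

Two questions remain open. The first is to close the gap between $2^{\Omega(\sqrt{d\log d})}$ and $4^d$ for general LRS. One factor $2^d$ in our bound counts residue classes, and the other comes from the worst-case estimate of the valuation $\nu$. The second is to remove the randomness. We use it only to test whether individual terms vanish, but we do not know how to do this in deterministic polynomial time, even at fixed order.

\end{document}
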